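\documentclass[aps,prd,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bv}[1]{\mathbf{#1}}

\begin{document}

\title{Gravitational Wave Emission and Bounds in Brane-Worlds beyond Leading Order.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute how a finite brane tension changes the radiation of a nonspinning
binary in the Randall-Sundrum II model. The bulk Weyl tensor is derived from the
five-dimensional equations, with no closure assumption. The leading effect, at
second post-Newtonian (2PN) order, is known. We obtain the complete next order:
the two-body Lagrangian, the radiative quadrupole and the power lost to the bulk.
For circular orbits this gives the power and the wave phase, at first order in the
inverse tension, through 3.5PN order, after which the structure of the bodies
enters. For any eccentricity we give the bulk loss and the leading correction to
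the period decay in closed form. The Double Pulsar then requires
$\lambda\gtrsim4\times10^{-3}\,\mathrm{GeV}^4$, independently of the equation of
state. This bound remains far weaker than the laboratory one.

\smallskip
\noindent Keywords: Branes, Extra dimensions, Gravitational waves.
\end{abstract}

\maketitle

\section{Introduction.}

Brane worlds modify general relativity (GR) by letting gravity propagate in
dimensions that matter cannot enter. The Randall-Sundrum II model (RSII)
\cite{RS} does so with one new parameter, the brane tension $\lambda$, or
equivalently the curvature radius $\ell$ of the anti-de Sitter (AdS) bulk. Its
equations on the brane contain a term quadratic in the matter and a nonlocal term
inherited from the bulk Weyl tensor \cite{SMS}.

Several kinds of observation limit this parameter. Laboratory tests of Newton's
law \cite{Lee} give roughly $\ell\lesssim50\,\mu$m. The compactness of neutron
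stars gives $\lambda>5\times10^{8}\,\mathrm{MeV}^4$ for uniform density \cite{GM},
and the tidal deformability in GW170817 gives $\lambda>35.1\,\mathrm{GeV}^4$
\cite{Chak}. Such stellar analyses work on the brane alone, and need assumptions
about the stellar interior or the Weyl term.

The radiation of binaries has been studied less completely. Garc\'{\i}a-Aspeitia
\cite{GA} proposed corrections to the Peters-Mathews power and period decay
\cite{PM}, keeping the quadratic term and dropping the Weyl term. Inoue and Tanaka
\cite{IT} used the static potential of Ref.~\cite{GT} to derive the 2PN phase of a
circular inspiral. They noted that energy loss to the bulk enters at 3PN order, but
did not compute it. Kinoshita \emph{et al.} \cite{Kino} found the Kaluza-Klein (KK)
field of a slowly moving source, and left the correction to the energy loss for
future work. The recent survey by Torri \cite{Torri} also stops at 2PN order and
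treats bulk emission parametrically. For a single body, second-order perturbation
theory has been used to recover the Schwarzschild metric \cite{GR} and to estimate
the corrections to it \cite{KT}. Black hole solutions are known numerically
\cite{FW,ACPY}.

Here we determine all the $1/\lambda$ terms at 3PN order. Bulk emission is only one
of them. One also needs the relativistic and nonlinear corrections to the KK force,
and the radiation produced by the KK interaction itself. To our knowledge the
second-order metric \eqref{metric}, the Lagrangian \eqref{Lag}, the quadrupole
\eqref{quad} and the bulk power \eqref{Pbulk} are new. Our main results are the
total power \eqref{Ptot} and the phase \eqref{phase} that follow from them.

Section~\ref{Form} sets out the formalism and our assumptions. Section~\ref{GW}
derives the power, the phase and the period decay, and applies them to the Double
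Pulsar. Section~\ref{CR} discusses the results and their limits.

\section{Review of the Mathematical Formalism.}\label{Form}

We use $c=1$ and signature $(-,+,+,+)$. The bulk obeys $R_{AB}=-4g_{AB}/\ell^2$ and
is reflection symmetric about the brane. With no cosmological constant on the
brane, the induced metric satisfies \cite{SMS}
\begin{equation}
G_{\mu\nu}+\xi_{\mu\nu}=8\pi G\,T_{\mu\nu}+\frac{48\pi G}{\lambda}\Pi_{\mu\nu},
\qquad \lambda=\frac{3}{4\pi G\ell^2}. \label{Eins}
\end{equation}
Here $\Pi_{\mu\nu}$ is quadratic in $T_{\mu\nu}$, and the traceless tensor
$\xi_{\mu\nu}=C_{\mu A\nu B}n^An^B$ is the bulk Weyl tensor contracted with the
normal to the brane.

The Weyl term cannot be dropped. If $\xi_{\mu\nu}=0$, the Bianchi identity gives
$\nabla^\mu\Pi_{\mu\nu}=0$, which for a perfect fluid forces a spatially uniform
density \cite{SMS} and so excludes an isolated star. Moreover $\Pi_{\mu\nu}$
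vanishes between the stars. Its effect is absorbed in their masses and finite-size
coefficients, and the long-range correction is carried by $\xi_{\mu\nu}$.

We consider two bodies that are static and spherical in isolation. Their separation
$r$ is much larger than $\ell$ and than their radii $R_*$. Away from the bodies the
bulk is regular and tends to AdS$_5$, and there is no incoming radiation. We use the
standard formal methods of PN theory, namely a point-mass effective action and
adiabatic energy balance \cite{Blanchet}, and work to first order in $\ell^2$. The
leading correction has relative size $\ell^2/r^2\sim(\ell/GM)^2v^4$, where $M$ is
the total mass and $v$ the orbital speed. We call the order $v^2\ell^2/r^2$
next-to-leading (NLO).

We need the linear response on a curved brane. For any Ricci-flat $\bar g_{\mu\nu}$,
\begin{equation}
ds^2=\frac{\ell^2}{z^2}\left(dz^2+\bar g_{\mu\nu}dx^\mu dx^\nu\right),
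\qquad z\ge\ell,
\end{equation}
is an exact solution. Its transverse traceless perturbations obey
$(\partial_z^2-3z^{-1}\partial_z-\Delta_L)h_{\mu\nu}=0$, where
$\Delta_Lh_{\mu\nu}=-\Box h_{\mu\nu}-2\bar R_{\mu\alpha\nu\beta}h^{\alpha\beta}$,
as is familiar from the black string \cite{SCM}. Garriga and Tanaka \cite{GT} solved
the sourced problem for flat $\bar g$, including the bending of the brane. Their
solution uses only that $\Box$ commutes with traces, divergences and symmetrized
gradients. The operator $\Delta_L$ has these properties when $\bar g$ is Ricci flat.
Hence a conserved source produces on the brane, up to gauge,
\begin{equation}
h_{\mu\nu}=16\pi G\left[\frac{1}{\Delta_L}\Big(T_{\mu\nu}-\tfrac12\bar g_{\mu\nu}T\Big)
+\int_0^\infty\!\frac{dq^2\,\varrho(q)}{\Delta_L+q^2}
\Big(T_{\mu\nu}-\tfrac13\bar g_{\mu\nu}T\Big)\right]. \label{resp}
\end{equation}
The first term is the zero mode, which is exactly that of GR. The second is the KK
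continuum, with weight
\begin{equation}
\varrho(q)=\frac{1}{\pi^2q^2\,[J_1^2(q\ell)+Y_1^2(q\ell)]}\simeq\frac{\ell^2}{4}
\qquad(q\ell\ll1).
\end{equation}
At our order $\varrho=\ell^2/4$. The static potential is then
$-Gm_1m_2(r^{-1}+\alpha r^{-3})$, with
\begin{equation}
\alpha=\tfrac23\ell^2=\frac{1}{2\pi G\lambda}.
\end{equation}

\section{Gravitational Wave Emission and Bounds.}\label{GW}

We set $G=1$, restoring it in the final formulas. We write $M=m_1+m_2$,
$\mu=m_1m_2/M$ and $\nu=\mu/M$. Angular brackets on indices denote the symmetric
traceless part.

\subsection{Field of one body at second order.}\label{static}

At order $\ell^0$ the exterior of a body of mass $m$ is Schwarzschild. To find
$\xi_{\mu\nu}$ at order $\ell^2$, it suffices to construct the bulk whose conformal
boundary is Schwarzschild and evaluate its Weyl tensor on the brane \cite{FW}. We do
this far from the body, with $\ell=1$.

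Write the static, spherically symmetric bulk metric as
$-\ee^{2u}dt^2+R^2d\Omega^2+ds_2^2$, and use $u$ and $R$ themselves as coordinates
for $ds_2^2$. An orthonormal frame for $ds_2^2$ is
\begin{equation}
\bv e_1=A\,\partial_u+B\,\D,\qquad \bv e_2=\ee^{C}\partial_R,
\qquad \D\equiv R\,\partial_R .
\end{equation}
Pure AdS has $\ee^u=1/z$, $R=r/z$, $A=B=1$ and $C=0$. The two-dimensional
divergence of $\bv e_1$ is
\begin{equation}
b=(1+\D)B-\bv e_1C-(B/A)\D A .
\end{equation}
The equations $R_{tt}=-4g_{tt}$, $R_{12}=0$ and $G_{11}=6$ read, respectively,
\begin{subequations}\label{bulk}
\begin{align}
&\bv e_1A+A(A+2B+b)=4,\\
&b=(1+\D)B+\tfrac12\D A,\\
&b(A+2B)+2AB+B^2+R^{-2}(1+\D)(\ee^{2C}-1)=6 .
\end{align}
\end{subequations}
The other components follow from the Bianchi identity and regularity on the axis
$R=0$, where $C$ must vanish.

Let $y=1/(1+R^2)$, so that $\D y^j=-2jy^j(1-y)$ and $R^{-2}=y/(1-y)$. Expand
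\begin{equation}
(A-1,\;B-1,\;C)=\sum_n(m\ee^u)^n\,(A_n,B_n,C_n)(y).
\end{equation}
Equations \eqref{bulk} become
\begin{subequations}\label{ode}
\begin{align}
(n+5+\tfrac32\D)A_n+(3+\D)B_n&=-S^{(1)}_n,\\
(n+\D)C_n+\tfrac32\D A_n&=-S^{(2)}_n,\\
3(3+\D)B_n+3(1+\tfrac12\D)A_n+2R^{-2}(1+\D)C_n&=-S^{(3)}_n,
\end{align}
\end{subequations}
where the sources are built from lower orders and vanish for $n=1$.

The boundary is $R\to\infty$ at fixed $\bar r=R\ee^{-u}$. There $A,B\to1$, and the
conformal metric is $-dt^2+\ee^{-2C}d\bar r^2+\bar r^2d\Omega^2$. For Schwarzschild,
$\bar r=r(1-2m/r)^{-1/2}$ and $\ee^C=(1-3m/r)(1-2m/r)^{-1/2}$. Thus
$C=-2m/\bar r-\frac{11}{2}m^2/\bar r^2+\dots$, and the boundary conditions are
\begin{equation}
C_1\to-2y^{1/2},\qquad C_2\to-\tfrac{11}{2}y\qquad(y\to0). \label{bc}
\end{equation}

These conditions fix the first two orders uniquely. A homogeneous solution of
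Eqs.~\eqref{ode} has $A_n=\frac23(n+\D)Z$ and $C_n=-\D Z$, where
$Z=(\frac32A_n+C_n)/n$ obeys
\begin{equation}
R^2(\D+n)(\D+n+4)Z+\D(\D+1)Z=0 .
\end{equation}
The regular solution is $Z={}_2F_1(\frac n2,\frac n2+2;\frac32;-R^2)$. At large $R$
its $R^{-n}$ term has coefficient
$\Gamma(\frac32)/[\Gamma(\frac n2+2)\Gamma(\frac{3-n}{2})]$. For real $n>0$ it
therefore changes the boundary metric unless $n=3,5,\dots$. The structure of the
body can first appear at $n=3$, that is, at relative order $R_*^2/r^2$.

The first-order solution is
\begin{equation}
A_1=-2y^{5/2},\qquad B_1=y^{3/2}+3y^{5/2},\qquad C_1=-2y^{1/2}-y^{3/2}+3y^{5/2}.
\end{equation}
It generates the sources
\begin{subequations}
\begin{align}
S^{(1)}_2&=(B_1-A_1)\D A_1-4A_1^2=10y^4+24y^5-50y^6,\\
S^{(2)}_2&=A_1C_1+B_1\D C_1+(B_1-A_1)\D A_1=2y^2+11y^3-3y^4-5y^5-5y^6,\\
S^{(3)}_2&=(A_1+2B_1)\big[(1+\D)B_1+\tfrac12\D A_1\big]+B_1(2A_1+B_1)
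+2R^{-2}(1+\D)C_1^2\nonumber\\
&=-8y^2-19y^3+112y^4+79y^5-140y^6 .
\end{align}
\end{subequations}
The second-order solution is a polynomial:
\begin{subequations}
\begin{align}
A_2&=\tfrac12y^2+\tfrac{19}{3}y^3-\tfrac{75}{4}y^4+\tfrac43y^5,\\
B_2&=\tfrac12y^2-\tfrac{23}{9}y^3+\tfrac{349}{12}y^4+3y^5,\\
C_2&=-\tfrac{11}{2}y-6y^2-\tfrac{67}{4}y^3+\tfrac{119}{4}y^4-\tfrac32y^5 .
\end{align}
\end{subequations}
Substitution verifies Eqs.~\eqref{ode} and \eqref{bc}, and $C_2=0$ at $y=1$.

The normal to the brane and its radial direction span the plane of $\bv e_1$ and
$\bv e_2$, so $\xi^r{}_r$ is the Weyl sectional curvature $W_{12}$ of that plane.
Tracelessness gives $W_{12}=W_{\theta\phi}+2W_{t\theta}$, where $W_{t\theta}=1-AB$
and $W_{\theta\phi}=1-B^2+(1-\ee^{2C})/R^2$. Hence
\begin{equation}
W_{12}=-2m\ee^uy^{5/2}
+m^2\ee^{2u}\left(\tfrac{32}{9}y^3-\tfrac{55}{3}y^4+\tfrac{10}{3}y^5\right)+\dots
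\end{equation}
On the brane $R=r\gg1$ and $\ee^{u}\simeq1-m/r$. Restoring $\ell$,
\begin{equation}
\xi^r{}_r=\ell^2\left(-\frac{2m}{r^5}+\frac{50m^2}{9r^6}\right),\qquad
\xi^t{}_t=\ell^2\left(-\frac{4m}{r^5}+\frac{44m^2}{3r^6}\right). \label{xi}
\end{equation}
The second expression follows from the first because $\xi_{\mu\nu}$ is traceless and
conserved outside the body. As a check, it also follows directly from
$W_{t1}=1-A^2-\bv e_1A$.

Write the brane metric as $-\ee^{2\varphi}dt^2+dr^2/(1-2\mathcal M/r)+r^2d\Omega^2$.
Equation \eqref{Eins} gives $\mathcal M'=\frac12r^2\xi^t{}_t$ and
$\varphi'=(\mathcal M-\frac12r^3\xi^r{}_r)/[r(r-2\mathcal M)]$. Integrating,
\begin{equation}
-g_{tt}=1-\frac{2m}{r}-\frac{4m\ell^2}{3r^3}+\frac{41m^2\ell^2}{18r^4},\qquad
g^{rr}=1-\frac{2m}{r}-\frac{2m\ell^2}{r^3}+\frac{44m^2\ell^2}{9r^4}. \label{metric}
\end{equation}
The terms linear in $m$ agree with Ref.~\cite{GT}. The $m^2$ terms are independent
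of the nature of the body.

\subsection{Modified Lagrangian and quadrupole moment.}

By Eq.~\eqref{resp}, KK exchange on a Ricci-flat background adds to the GR action
\begin{equation}
S_{\rm KK}=2\pi\ell^2\int dq^2\int d^4x\sqrt{-\bar g}\;T_1^{\mu\nu}
\frac{1}{\Delta_L+q^2}\Big(T_{2\,\mu\nu}-\tfrac13\bar g_{\mu\nu}T_2\Big). \label{SKK}
\end{equation}
This is derived for geodesic worldlines, and we use it for arbitrary ones. Any other
extension differs by terms proportional to the covariant accelerations. Such terms
are removed by $O(\ell^2)$ shifts of the worldlines, which at NLO only change the
$G^2$ term of the Lagrangian. We use the same extension for the Lagrangian and the
quadrupole, and fix the $G^2$ term by a coordinate-independent matching.

\emph{Lagrangian.} On a flat background the retarded kernel at frequency $\omega$ is
\begin{equation}
\int_0^\infty\!dq^2\,\frac{\ee^{-r\sqrt{q^2-\omega^2}}}{4\pi r}
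=\frac{(1-i\omega r)\ee^{i\omega r}}{2\pi r^3}
=\frac{1+\frac12\omega^2r^2+\dots}{2\pi r^3},
\end{equation}
as in Ref.~\cite{Kino}. Odd powers of $\omega$ describe radiation reaction, which we
obtain from the flux in Sec.~\ref{leak}. The factor $\omega^2$ acts as
$\partial_{t_1}\partial_{t_2}$, and
$\partial_{t_1}\partial_{t_2}r^{-1}=[\bv v_1\!\cdot\!\bv v_2-3(\bv n\!\cdot\!\bv v_1)(\bv n\!\cdot\!\bv v_2)]/r^3$,
where $\bv r=\bv x_1-\bv x_2=r\bv n$. The sources contribute
\begin{equation}
\left[(u_1\!\cdot\!u_2)^2-\tfrac13\right]ds_1ds_2
=\tfrac23\left[1+\tfrac32|\bv v_1-\bv v_2|^2-\tfrac12(v_1^2+v_2^2)\right]dt_1dt_2 .
\end{equation}
With $U=\alpha m_1m_2/r^3$, we find
\begin{equation}
L_{\rm KK}=U\left[1+v_1^2+v_2^2-\tfrac52\bv v_1\!\cdot\!\bv v_2
-\tfrac32(\bv n\!\cdot\!\bv v_1)(\bv n\!\cdot\!\bv v_2)-\zeta\frac{M}{r}\right].
\end{equation}
The last term is the nonlinear one. At NLO it is static, cubic in the masses and
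symmetric under their exchange. It is therefore proportional to $m_1m_2M$, and the
test-mass limit determines it.

From now on $M=1$. Adding the 1PN Lagrangian of GR \cite{Blanchet} and passing to
the center of mass,
\begin{equation}
\frac{L}{\mu}=\frac{v^2}{2}+\frac1r+\frac{1-3\nu}{8}v^4
+\frac{(3+\nu)v^2+\nu\dot r^2}{2r}-\frac{1}{2r^2}
+\frac{\alpha}{r^3}\left[1+\Big(1+\frac\nu2\Big)v^2+\frac{3\nu}{2}\dot r^2
-\frac{\zeta}{r}\right]. \label{Lag}
\end{equation}
For a circular orbit of angular frequency $\Omega$, define
\begin{equation}
x=(GM\Omega)^{2/3},\qquad \epsilon=\frac{\alpha x^2}{(GM)^2}.
\end{equation}
Let $\mathcal L(\Omega)$ be the extremum of $L/\mu$ over $r$. It is coordinate
independent, because $E/\mu=\Omega\mathcal L'-\mathcal L$. Its $O(\alpha)$ part is
the $\alpha$ term of Eq.~\eqref{Lag} evaluated at the GR radius,
$1/r=x[1+(1-\nu/3)x]$:
\begin{equation}
\delta\mathcal L=\epsilon x\left[1+(4-\zeta-\nu/2)x\right]. \label{dL}
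\end{equation}
A test mass in the metric \eqref{metric} has $L/\mu=-(-g_{tt}-r^2\Omega^2)^{1/2}$
and GR radius $1/x$. This gives
$\delta\mathcal L=\epsilon x(1-\frac{41}{24}x)(1-3x)^{-1/2}\simeq\epsilon x(1-\frac{5}{24}x)$.
Comparing with Eq.~\eqref{dL} at $\nu=0$,
\begin{equation}
\zeta=\frac{101}{24}.
\end{equation}

\emph{Quadrupole.} The moment $I_{ij}$ that emits zero-mode waves can be read from
the coupling $-\frac12\mathcal E_{ij}I_{ij}$ of the binary to a weak incident wave
with tidal field $\mathcal E_{ij}$ \cite{GRoss}. Such a wave is Ricci flat at linear
order, so Eq.~\eqref{SKK} applies to it. Near the binary its metric is
\begin{equation}
d\bar s^2=-(1+2\Phi)dt^2+(1-2\Phi)d\bv x^2,\qquad
\Phi=\tfrac12\mathcal E_{ij}x^ix^j,\qquad \mathcal E_{ii}=0,
\end{equation}
plus terms with time derivatives of $\mathcal E_{ij}$. In the GR part of the action
the full coupling gives the 1PN moment of Blanchet and Damour \cite{BD}. The KK
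contribution to $I_{ij}$ is already NLO, so in it we may take both $\Phi$ and the
bodies to be static.

To first order in $\Phi$, the change in a Green function is found by evaluating the
perturbed quadratic form on unperturbed solutions. These have the form
$h_{\mu\nu}=\psi\,\hat t_\mu\hat t_\nu$, with $\hat t$ the unit static vector. Since
$\hat t^\mu\nabla_\sigma\hat t_\mu=0$ and $\bar R(\hat t,\hat t,\hat t,\hat t)=0$,
\begin{equation}
\nabla_\sigma h_{\mu\nu}\nabla^\sigma h^{\mu\nu}
-2\bar R^{\mu\alpha\nu\beta}h_{\mu\nu}h_{\alpha\beta}=(\nabla\psi)^2+O(\Phi^2).
\end{equation}
Both terms in Eq.~\eqref{SKK} thus reduce to the static scalar Green function $g$,
which obeys $[-\nabla^2+q^2(1-2\Phi)]g=\delta^3$. Let $g_0=\ee^{-qr}/4\pi r$. For
harmonic $\Phi$, a Feynman parameter gives
$\int g_0\Phi g_0\,d^3x=\bar\Phi\,\ee^{-qr}/8\pi q$, where $\bar\Phi$ is the mean of
$\Phi$ on the segment joining the bodies. Therefore $g=g_0(1+qr\bar\Phi)$.
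Integrating over $q^2$ and including $ds_a=[1+\Phi(\bv x_a)]dt$,
\begin{equation}
L_{\rm KK}=U\left[1+\Phi(\bv x_1)+\Phi(\bv x_2)+2\bar\Phi\right]. \label{LPhi}
\end{equation}
Modes with $q\lesssim\omega$, for which the static approximation fails, make up a
fraction $O(v^2)$ of this integral.

There are two checks. A constant $\Phi$ gives $U(1+4\Phi)$, as rescaling lengths and
times requires. At $q=0$ the same argument gives the factor
$1+\Phi(\bv x_1)+\Phi(\bv x_2)$ known from GR.

In the center of mass, the endpoint terms of Eq.~\eqref{LPhi} contribute
$-(1-2\nu)Ur^{\langle ij\rangle}$ to $I_{ij}$, where
$r^{\langle ij\rangle}=r^2n^{\langle i}n^{j\rangle}$. The segment contributes
$-\frac23(1-3\nu)Ur^{\langle ij\rangle}$. Together with the GR moment
\cite{BD,Blanchet},
\begin{align}
\frac{I_{ij}}{\mu}={}&r^{\langle ij\rangle}\left[1+\frac32(1-3\nu)v^2
-\frac{1-2\nu}{r}-\Big(\frac53-4\nu\Big)\frac{\alpha}{r^3}\right]\nonumber\\
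&+(1-3\nu)\left\{\frac1{14}\frac{d^2}{dt^2}\big(r^2r^{\langle ij\rangle}\big)
-\frac{20}{21}\frac{d}{dt}\Big(r\dot r\,r^{\langle ij\rangle}
-\frac25r^2r^{\langle i}v^{j\rangle}\Big)\right\}. \label{quad}
\end{align}
The time derivatives are evaluated on the motion given by Eq.~\eqref{Lag}. The mass
octupole and current quadrupole enter the power at 1PN order, so their Newtonian
expressions suffice.

\subsection{Power radiated into the bulk.}\label{leak}

A source of frequency $\omega$ emits the KK modes with $q<\omega$. Their total weight
$\ell^2\omega^2/4$ is already NLO, so the source is needed only at Newtonian order.

That source includes the gravitational stresses, which extend to $z\sim r$. For
$qz\ll1$ the profile of a mode is $1-q^2(z^2-\ell^2)^2/8\ell^2$, and overlaps are
taken with the normalized measure $2\ell^2dz/z^3$. The departure from the constant
zero-mode profile thus changes the overlap by a fraction $O(q^2r^2)=O(v^2)$. The
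light modes therefore couple to the same conserved pseudotensor $\tau_{\mu\nu}$ as
the zero mode. It satisfies $\int\tau_{ij}\,d^3x=\frac12\ddot M_{ij}$, with
$M_{ij}=\mu r^ir^j$.

Consider a mode with wave vector $\beta\omega\bv N$, where $\bv N$ is a unit vector
and $\beta^2=1-q^2/\omega^2$. Conservation gives $\tau^{0j}=\beta N_i\tau^{ij}$ and
$\tau^{00}=\beta^2N_iN_j\tau^{ij}$. By Eq.~\eqref{resp}, its power is proportional to
$\beta(\tau^*_{\mu\nu}\tau^{\mu\nu}-\frac13|\tau|^2)$. With
$\Lambda_{ij}=\delta_{ij}-\beta^2N_iN_j$, the power per unit weight is
\begin{equation}
P_q=\frac{G\beta}{2}\int\frac{d\Omega_{\bv N}}{4\pi}
\left(\Lambda_{ik}\Lambda_{jl}-\tfrac13\Lambda_{ij}\Lambda_{kl}\right)
\big\langle\dddot M_{ij}\dddot M_{kl}\big\rangle ,
\end{equation}
where the brackets denote a time average. The normalization is fixed by the zero
mode: setting $\beta=1$ and $\frac13\to\frac12$ gives Einstein's quadrupole formula.
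Similar single-mass formulas occur in massive gravity \cite{PMJ}. Let
$Q_{ij}=M_{\langle ij\rangle}$. The angular integral gives
\begin{equation}
P_q=\frac{G\beta}{2}\Big\langle\Big(1-\tfrac23\beta^2+\tfrac{4}{45}\beta^4\Big)
\dddot Q_{ij}\dddot Q_{ij}+\tfrac{2}{27}\beta^4\big(\dddot M_{kk}\big)^2\Big\rangle .
\end{equation}
We integrate with $\varrho\,dq^2=\frac12\ell^2\omega^2\beta\,d\beta$ over
$0<\beta<1$ and sum over frequencies. The result is
\begin{equation}
\langle P_{\rm bulk}\rangle=G\ell^2\left\langle\frac{67}{1260}Q^{(4)}_{ij}Q^{(4)}_{ij}
+\frac{1}{378}\big(M^{(4)}_{kk}\big)^2\right\rangle , \label{Pbulk}
\end{equation}
where $(4)$ denotes four time derivatives. This loss is nonnegative and contains a
monopole part, but no dipole. The flux found in Ref.~\cite{Kino} is linear in
$M^{(5)}_{kk}$ and averages to zero over an orbit, whereas Eq.~\eqref{Pbulk} is
secular.

\subsection{Modified power and phase of a circular binary.}

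Below we display the GR terms only to the order needed to obtain the $\epsilon$
terms. The higher GR terms \cite{Blanchet} are simply added. Equation \eqref{dL}
gives the energy
\begin{equation}
E=-\frac{\mu x}{2}\left[1-\frac{9+\nu}{12}x-2\epsilon
+\Big(\frac{25}{36}+\frac{5\nu}{3}\Big)\epsilon x\right]. \label{E}
\end{equation}
With $s=rx$, the condition $\partial L/\partial r=0$ reads
\begin{equation}
s-\frac1{s^2}-\frac{3\epsilon}{s^4}+x\left[\frac{1-3\nu}{2}s^3+\frac{3+\nu}{2}
+\frac1{s^3}+\Big(4\zeta-1-\frac\nu2\Big)\epsilon\right]=0,
\end{equation}
so that
\begin{equation}
s=1+\epsilon-x\left[1-\frac\nu3+\Big(\frac{25}{9}-\nu\Big)\epsilon\right].
\end{equation}
On the oscillating part of Eq.~\eqref{quad}, $d^2/dt^2=-4\Omega^2$, and the braces
equal $-\frac{22}{21}v^2r^{\langle ij\rangle}$. That part is therefore
$\mu x^{-2}\mathcal A\,n^{\langle i}n^{j\rangle}$, with
\begin{align}
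\mathcal A&=s^2\left\{1+x\left[\frac{19}{42}(1-3\nu)s^2-\frac{1-2\nu}{s}
-\Big(\frac53-4\nu\Big)\epsilon\right]\right\},\\
\mathcal A^2&=(1+4\epsilon)\left[1-\frac{107-55\nu}{21}x
-\Big(\frac{418}{63}-\frac{26\nu}{21}\Big)\epsilon x\right].
\end{align}

In units of $P_N=32\nu^2x^5/5G$, the power has four contributions.
\begin{enumerate}
\item The mass quadrupole gives $\mathcal A^2$.
\item The octupole and current quadrupole both scale as $r^3$. They give their GR
value \cite{Blanchet} times $s^6$, namely
$(\frac{1367}{1008}+\frac1{36})(1-4\nu)xs^6=\frac{155}{112}(1-4\nu)xs^6$.
\item Equation \eqref{Pbulk} with $\omega=2\Omega$ gives
$\frac{67}{63}\ell^2\Omega^2=\frac{67}{42}\epsilon x$.
\item Scattering of the zero mode by the total mass multiplies the quadrupole power
by $1+2\pi GM\omega$ \cite{Blanchet}, which adds $4\pi x^{3/2}(1+4\epsilon)$.
Scattering that involves KK modes carries their weight $\ell^2\omega^2$ and is of
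order $\epsilon x^{5/2}$.
\end{enumerate}
The sum is
\begin{equation}
\boxed{\;\frac{P_{\rm Tot}}{P_N}=1-\Big(\frac{1247}{336}+\frac{35\nu}{12}\Big)x
+4\pi x^{3/2}+\epsilon\left[4-\Big(\frac{8627}{504}+\frac{43\nu}{2}\Big)x
+16\pi x^{3/2}\right].\;} \label{Ptot}
\end{equation}
The omitted $\epsilon$ terms have relative order $x^2$ and $R_*^2/r^2$, up to
logarithms.

Energy balance gives $dt/dx=-E'(x)/P_{\rm Tot}$. Dividing by its Newtonian value,
Eqs.~\eqref{E} and \eqref{Ptot} give the correction
\begin{equation}
\epsilon\left[-10-\Big(\frac{1642}{63}+12\nu\Big)x+40\pi x^{3/2}\right].
\end{equation}
The stationary phase $\Psi$ of the dominant harmonic, at wave frequency
$\Omega/\pi$, obeys $d^2\Psi/d\Omega^2=2/\dot\Omega$. A term $x^{j/2}$ in this ratio
therefore contributes $40x^{j/2}/[(j-5)(j-8)]$ relative to the Newtonian phase.
Recalling that $\epsilon\propto x^2$, we obtain
\begin{equation}
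\boxed{\;\Psi-\Psi_{\rm GR}=\frac{3x^{-5/2}}{128\nu}\Big(\frac{\ell}{GM}\Big)^2
\left[-\frac{200}{3}x^2+\Big(\frac{65680}{189}+160\nu\Big)x^3
-\frac{1600\pi}{3}x^{7/2}\right].\;} \label{phase}
\end{equation}
The first term reproduces the result of Inoue and Tanaka \cite{IT}. The other two
are the 3PN and 3.5PN corrections.

\subsection{Elliptic orbits and the orbital period.}

\emph{Leading correction.} At leading order the problem has the same form as
equatorial motion about an oblate body, whose radiation was studied in
Ref.~\cite{GK}. We give a direct derivation. The motion obeys
$\ddot{\bv r}=-F\bv r$ with $F=r^{-3}+3\alpha r^{-5}$. Hence
$\dddot M_{ij}/\mu=-4F(r^iv^j+v^ir^j)-2\dot Fr^ir^j$, and
\begin{equation}
P=\frac{8\mu^2}{15r^4}\left[\frac{12J^2}{r^2}\Big(1+\frac{6\alpha}{r^2}\Big)
+\dot r^2\Big(1-\frac{6\alpha}{r^2}\Big)\right],
\end{equation}
where $J$ is the angular momentum per reduced mass. Define $p$ and $e$ by the
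turning points $r=p/(1\pm e)$. Put $r=p/w$, $w=1+e\cos\chi$, $\sigma=e\sin\chi$ and
$\delta=\alpha/p^2$. Factoring the radial equation gives
\begin{equation}
J^2=p[1+\delta(3+e^2)],\qquad
\frac E\mu=-\frac{1-e^2}{2p}[1-\delta(1-e^2)],\qquad
\frac{dt}{d\chi}=\frac{p^{3/2}}{w^2}\Big[1+\delta\Big(w+\frac{1-e^2}{2}\Big)\Big].
\end{equation}
Integrating over $\chi$, the radial period is still $\tau=2\pi(-2E/\mu)^{-3/2}$. The
fractional periastron advance, including its GR value, is
\begin{equation}
k=\frac{3GM}{p}+\frac{2\ell^2}{p^2}. \label{k}
\end{equation}
The energy radiated in one period is
\begin{align}
\Delta E&=\frac{8\mu^2}{15p^{7/2}}\oint d\chi
\left\{12w^4\Big[1+\delta\Big(\frac{7+e^2}{2}+w+6w^2\Big)\Big]
+\sigma^2w^2\Big[1-\delta\Big(\frac{1-e^2}{2}+w+6w^2\Big)\Big]\right\}\nonumber\\
&=\frac{64\pi\mu^2}{5p^{7/2}}\left[f(e)+\delta\Big(\frac{21}{2}+\frac{971}{16}e^2
+\frac{2435}{64}e^4+\frac{391}{192}e^6\Big)\right],
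\end{align}
where $f=1+\frac{73}{24}e^2+\frac{37}{96}e^4$. Now use $\dot\tau=3\Delta E/2E$ and
$p=(\tau/2\pi)^{2/3}(1-e^2)[1-\delta(1-e^2)]$. This gives
\begin{equation}
\dot\tau=-\frac{192\pi\nu}{5(1-e^2)^{7/2}}\Big(\frac{2\pi GM}{\tau}\Big)^{5/3}
\left[f(e)+\frac{\ell^2}{p^2}\Big(\frac{28}{3}+\frac{407}{9}e^2+\frac{115}{6}e^4
+\frac{11}{24}e^6\Big)\right]. \label{taudot}
\end{equation}

\emph{Bulk loss.} On a Kepler ellipse, in the radial and tangential basis of the
orbital plane,
\begin{equation}
M^{(4)}_{ij}=\frac{2\mu w^3}{p^4}
\begin{pmatrix}2\sigma^2+3w^2+w&5\sigma w\\5\sigma w&-4w^2\end{pmatrix}.
\end{equation}
Inserting this in Eq.~\eqref{Pbulk}, with semimajor axis $a=p/(1-e^2)$,
\begin{align}
\langle P_{\rm bulk}\rangle&=\frac{G^5\ell^2\mu^2M^4}{315\,a^8(1-e^2)^{13/2}}
\oint\frac{d\chi}{2\pi}\,w^4\left[192\sigma^4+\sigma^2(4230w^2+192w)
+1656w^4+440w^3+48w^2\right]\nonumber\\
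&=\frac{G^5\ell^2\mu^2M^4}{315\,a^8(1-e^2)^{13/2}}
\left[2144+30375e^2+\frac{231033}{4}e^4+\frac{156521}{8}e^6
+\frac{39843}{64}e^8\right]. \label{Pecc}
\end{align}
At $e=0$ this equals $\frac{67}{63}\ell^2\Omega^2P_N$, as found above.

\subsection{Bound on the brane tension.}

For the Double Pulsar PSR J0737$-$3039A/B, Kramer \emph{et al.} \cite{Kramer} find
\begin{equation}
\dot\tau_{\rm obs}/\dot\tau_{\rm GR}=0.999963\pm0.000063 .
\end{equation}
Their prediction $\dot\tau_{\rm GR}$ uses masses inferred in GR from $k$ and the
Shapiro shape parameter: $m_A=1.3382M_\odot$ and $m_B=1.2489M_\odot$. With
$\tau=0.102252$ days and $e=0.0878$, one has $GM=3.820$ km and
$p=8.72\times10^5$ km.

The main effect of $\ell$ is to bias these masses. By Eq.~\eqref{k}, the inferred
$M^{2/3}$ is too large by the fraction $\Delta=2\ell^2/(3GMp)$. At fixed inclination
the mass function gives $m_B\propto M^{2/3}$. The inferred $m_B$ is thus too large by
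$\Delta$, and $m_A$ by $(\frac32+\frac{m_B}{2m_A})\Delta$. Since
$\dot\tau_{\rm GR}\propto m_Am_BM^{-1/3}$,
\begin{equation}
\frac{\dot\tau_{\rm obs}}{\dot\tau_{\rm GR}}
=1-\Big(2+\frac{m_B}{2m_A}\Big)\Delta=1-2.47\,\Delta .
\end{equation}
The direct correction in Eq.~\eqref{taudot} is smaller by a factor of order $GM/p$,
and the bulk loss is smaller still. At two standard deviations
$\Delta<6.6\times10^{-5}$, so
\begin{equation}
\ell\lesssim18\ \mathrm{km},\qquad
\lambda\gtrsim4\times10^{-3}\ \mathrm{GeV}^4 . \label{bound}
\end{equation}
This uses only the leading long-range force and requires only $\ell\ll p$.

\section{Discussion and Conclusions.}\label{CR}

We have derived the radiation of an RSII binary at first order in $1/\lambda$,
taking the Weyl term from the bulk equations. The correction decreases as
$1/(G\lambda r^2)$ and has no free function. It replaces the separation-independent
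correction of Ref.~\cite{GA}, and extends the phase of Ref.~\cite{IT} from 2PN to
3.5PN order. For compact bodies, the mode with $n=3$ found in Sec.~\ref{static}
brings in their internal structure at 4PN order. Equation \eqref{phase} thus
contains every order of the $1/\lambda$ phase that precedes this dependence.

The new terms are not small compared with the leading one. For equal masses at
$x=0.05$, each is about $30\%$ of it in magnitude. Bulk emission supplies only
$1340/63\simeq21$ of the 3PN coefficient in Eq.~\eqref{phase}, which is about $388$
for equal masses. A model that adds only leakage to the static potential therefore
misses most of the 3PN effect.

The results have limits. We have not included spins. Equations \eqref{Lag},
\eqref{quad} and \eqref{Pbulk} hold at NLO for any bound orbit, but we have carried
out the full NLO orbital average only for circular ones. Finally, the advance made
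here lies in the prediction and not in the numerical limit on $\lambda$. The bound
\eqref{bound} needs neither an equation of state nor a closure for $\xi_{\mu\nu}$,
and it is about eight times stronger than the compactness bound of Ref.~\cite{GM}.
It is weaker than the model-dependent bound of Ref.~\cite{Chak}, and far weaker than
the laboratory bound. For $\ell\lesssim50\,\mu$m and stellar masses,
$(\ell/GM)^2\lesssim10^{-15}$, so all the terms in Eq.~\eqref{phase} are
unobservable. They would matter for the sub-lunar mass binaries considered in
Ref.~\cite{IT}, for which $GM$ is comparable to $\ell$.

\end{document}
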